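# Exponential intersection tails in transient wedges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random paths in wedges of the cubic lattice and ask how rarely two independent copies can meet. We construct a path whose number of intersections has exponential tails at the scale of the effective resistance, which is optimal. In particular, a wedge admits exponential intersection tails if and only if it is transient. The construction is multiscale: the direction of the path diffuses over the whole circle as the scale decreases. As consequences we obtain the minimax threshold for detecting an undirected trail in Gaussian noise, which is of order $(\log N)^{-1/2}$ in the plane, and a converse of the Mermin–Wagner theorem for the XY model on wedges.

## 1 Introduction

A graph admits *exponential intersection tails* (EIT) if it carries a random infinite path such that the size of the intersection of two independent copies has an exponential moment. The notion was introduced by Benjamini, Pemantle and Peres [5], who established it for $\mathbb Z^3$ and deduced transience of percolation clusters. It has since been used for anomaly detection in networks [3, 6], group synchronization [1] and continuous symmetry breaking [10].

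EIT implies transience. A natural place to test the converse is the family of wedges, which interpolate between two and three dimensions. By a theorem of T. Lyons [14], a wedge of height $h(x)$ is transient exactly when $\sum_x 1/(xh(x))<\infty$. Häggström and Mossel [11] constructed suitable paths under the stronger condition $\sum_x 1/(x\sqrt{h(x)})<\infty$. For $h(x)=\log^r x$ the two conditions read $r>1$ and $r>2$. Their method rests on a predictability profile, which Hoffman [12] showed cannot be improved. Their question on transience of percolation clusters was later answered in [2] by a different method. To our knowledge, whether every transient wedge admits EIT has remained open.

The same gap appears in statistics. Consider a path crossing a planar lattice of size $N$, along which the mean of a standard Gaussian field is raised by $\mu$. The path is detectable if $\mu\gg(\log N)^{-1/2}$. This was shown in [3] for a known starting point and in [8] for an unknown one, and both papers note that the path need not be directed. Their impossibility result requires $\mu\ll(\log N\sqrt{\log\log N})^{-1}$.

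The contribution of this paper is a random path which- has exponential intersection tails in every transient wedge,
- attains the optimal rate in every finite piece of every wedge, the plane included,
- closes the detection gap for undirected paths,
- yields low-temperature magnetization of the XY model on every transient wedge.

We use the following setup. Let $h:\mathbb Z_{\ge0}\to\mathbb Z_{\ge0}$ be nondecreasing, and equip
$$W_h:=\{(x,y,z)\in\mathbb Z^3:\ |y|\le x,\ |z|\le h(x)\}$$
with nearest-neighbour edges. *Slice $x$* consists of the $s_x:=(2x+1)(2h(x)+1)$ vertices with first coordinate $x$. For $N\ge1$ let $W_h^N$ be the union of the slices $0,\dots,N$, and put
$$\mathcal R_N:=1+\sum_{x=1}^N\frac1{s_x}.$$
Lyons' criterion for transience is $\mathcal R_\infty<\infty$. For $h\equiv0$ the wedge is a planar sector and $\mathcal R_N\asymp\log (2N)$. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

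Section 2 defines the path, Section 3 states the main result and Section 4 gives its consequences. Appendix A derives the main result from a planar estimate, which is proved in Appendices B and C. Appendix D proves the consequences, and Appendix E lists the known results we use.

## 2 Proposed construction

Informally, the tangent of the path is rotated by an angle of order $(\log N)^{-1/2}$ at each dyadic scale. The path then looks almost straight at any single scale, yet its directions at distant scales decorrelate. Related objects are complex multiplicative cascades [4] and chord-arc curves whose tangent angle is small in BMO [9].

### 2.1 Definition of the planar curve

A *hat* $u=(j,a)\in\mathbb Z_{\ge0}\times\mathbb Z$ has size $|u|:=2^j$, profile $\psi_u(t):=(1-|2^{-j}t-a|)_+$ and support $\{\psi_u>0\}$. The profiles of each size sum to one.

Fix a sufficiently small absolute constant $\delta>0$. Let $n=2^L$ with $L\in\mathbb Z_{\ge0}$, and let $\beta$ satisfy
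$$1/\beta\in\mathbb N,\qquad \beta\sqrt{L+1}\le\delta. \tag{2.1}$$
Take independent variables $w_u$, uniform on the rectangle $Q:=\{w\in\mathbb C:|\operatorname{Re}w|\le\beta^2,\ |\operatorname{Im}w|\le\beta\}$, and define
$$\Theta(t):=\sum_{|u|\le n}w_u\psi_u(t),\qquad \gamma(t):=\int_0^te^{\Theta(s)}ds,\qquad 0\le t\le n.$$
Note that $|\operatorname{Re}\Theta|\le\delta^2$ for all values of the variables.

For a curve $g$ and an interval $I=[s,t]$ write $g[I]:=g(t)-g(s)$.

**Definition 2.1.** A curve $g$ in $\mathbb C$ is *$\beta$-flat* if for all nondegenerate parameter intervals $I'\subseteq I$ with $|I'|\ge\beta^3|I|$,
$$\tfrac12|I|\le|g[I]|\le2|I|,\qquad \big|\arg(g[I']/g[I])\big|\le\sqrt\beta .$$

Let $\mathcal E$ be the event that $\gamma$ is $\beta$-flat and $\sup_t|\gamma(t)-t|\le n/20$. Lemma C.1 shows that $\mathbb P(\mathcal E)\ge1/2$. We call $\gamma$ conditioned on $\mathcal E$ an *$(n,\beta)$-curve*.

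**Remark 2.1.** The imaginary parts of the $w_u$ randomize the direction. The real parts give the chords a two-dimensional density, and they are small enough to keep the speed bounded.

### 2.2 Lifting to the wedge

Put $H_0:=1$. For $k\ge1$ put $H_k:=2H_{k-1}$ if $2H_{k-1}\le1+h(2^{k-1})$, and $H_k:=H_{k-1}$ otherwise. Set
$$n_k:=2^k/H_k,\qquad \beta_k:=1/\lceil\sqrt{k+1}/\delta\rceil .$$
Let $\gamma_k$ be an $(n_k,\beta_k)$-curve and let $\rho_k$ be uniform on the disc $\{|\rho-1|\le1/20\}$, all independent. We call the time interval $[2^k,2^{k+1}]$ *stage $k$*. Define $V:[1,\infty)\to\mathbb C$ by $V(1):=1$ and
$$V(2^k+s):=V(2^k)+\rho_kH_k\gamma_k(s/H_k),\qquad 0\le s\le2^k .$$
Stage $k$ changes $V(t)-t$ by at most $2^k/9$, so $|V(t)-t|\le2t/9$.

Next we add a three-dimensional perturbation. Let the $\zeta_{k,u}$ be uniform on the unit ball of $\mathbb R^3$, independent of each other and of $V$. Put
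$$F_k:=\epsilon\sum_{|u|\le H_k}a_{k,u}\,\zeta_{k,u}\,\psi_u,\qquad a_{k,u}:=\begin{cases}|u|^{3/4},&|u|<H_k,\\ H_k,&|u|=H_k.\end{cases}$$
Let $\chi_k$ equal one on stage $k$, vanish outside $(2^{k-1},2^{k+2})$ and be linear in between. Set $F:=\sum_k\chi_kF_k$. Each $\chi_kF_k$ is bounded by $C\epsilon H_k$ and is $C\epsilon$-Lipschitz. We fix an absolute $\epsilon$ so small that $F$ is $\frac1{10}$-Lipschitz and $|F|\le H_k/10$ on stage $k$.

Identify $\mathbb C$ with the $(x,y)$-plane and put $X:=V+F$. Then $X$ is $3$-Lipschitz, and
$$|X(t)-(t,0,0)|\le t/3,\qquad |X(t)-X(s)|\ge|t-s|/3\ \text{ for $s,t$ in one stage}. \tag{2.2}$$

Round the coordinates of $X(1),X(2),\dots$ towards zero. Starting from the origin, join the successive points by coordinatewise monotone lattice paths. By (2.2) the resulting walk tends to infinity within $\{|y|\le x\}$. It has $z=0$ until the end of stage $0$. On stage $k\ge1$ it has $x\ge2^{k-1}$ and $|z|\le H_k-1\le h(2^{k-1})$. Hence it stays in $W_h$.

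We define $P$ as the loop-erasure of this walk. Every vertex of $P$ is within distance $9$ of $X(t)$ for some integer $t$.

## 3 Exponential intersection tails

For an independent copy $P'$ of $P$ put $\mathcal I_N:=|P\cap P'\cap W_h^N|$.

**Theorem 3.1.** *For every $h$, every $N\ge1$ and every $0\le\lambda\le c/\mathcal R_N$,*
$$\mathbb E\,e^{\lambda\mathcal I_N}\le e^{C\lambda\mathcal R_N}.$$
*Conversely, every random infinite self-avoiding path from the origin in $W_h$ satisfies $\mathbb E\,\mathcal I_N\ge\mathcal R_N$.*

Letting $N\to\infty$ gives the characterization.

**Corollary 3.1.** *The wedge $W_h$ admits exponential intersection tails if and only if it is transient.*

**Intersection result discussion.** The constants do not depend on $h$, and $h$ is only assumed monotone. By Jensen's inequality no path has $\mathbb Ee^{\lambda\mathcal I_N}$ bounded when $\lambda\mathcal R_N\to\infty$, so the rate is optimal. Wedges are often defined with $x\ge0$ in place of $|y|\le x$. That graph contains $W_h$ and has the same transience criterion [14], so Corollary 3.1 holds for it too.

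**Proof discussion.** The core of the proof is a planar estimate that holds against any fixed target of the following kind.

**Definition 3.1.** A finite set $\Gamma\subset\mathbb C$ is *$\beta$-thin* if for all $p\in\Gamma$, $\ell\ge0$ and $\tau\ge\max(1,\beta^2\ell)$,
$$\#\{p'\in\Gamma:\ \big||p'-p|-\ell\big|\le\tau\}\le18\tau .$$

**Theorem 3.2.** *Let $A\ge1$, let $\gamma$ be an $(n,\beta)$-curve, and let $\Gamma$ be $\beta$-thin with $|\Gamma|\le An$. Let $b\in\mathbb C$ be independent of $\gamma$, with density at most $A/n^2$. Put*
$$M:=\#\{t\in\{0,\dots,n\}:\operatorname{dist}(b+\gamma(t),\Gamma)\le A\}.$$
*Then $\mathbb Ee^{\lambda M}\le1+C\lambda$ for $0\le\lambda\le c\beta^2$, where $c$ and $C$ depend only on $A$.*

As in Berman's method for local times [7], we bound moments through the joint law of increments. The steps are as follows.

1. Show that $\gamma$ is flat with probability at least $1/2$, and that flat curves give thin sets (Appendix C).
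2. Rank the gaps between prescribed visits to $\Gamma$ by *length*, instead of treating them in time order. A gap lying $m$ scales below the nearest longer gaps has a fresh random direction with spread $\beta\sqrt m$ (Lemma B.1).
3. Sum over the gaps along a binary tree. The main contribution of each gap is $\sum_{m\le L}(\beta\sqrt m)^{-1}\le C\beta^{-2}$ (Appendix B).
4. Use the perturbation $F$ to gain a factor $1/H_k$ on stage $k$. This step is the predictability argument of [5, 11] (Appendix A).

## 4 Detection and synchronization results

Let $\mathcal P$ be a class of paths in a finite graph. We observe independent Gaussian variables $Y_v$ of unit variance, one at each vertex. Under $\mathbb P_0$ all means vanish. Under $\mathbb P_\pi$, $\pi\in\mathcal P$, the mean is $\mu>0$ on $\pi$ and zero elsewhere. The minimax risk is
$$\operatorname{Risk}(\mathcal P,\mu):=\inf_{\varphi}\Big[\mathbb P_0(\varphi=1)+\max_{\pi\in\mathcal P}\mathbb P_\pi(\varphi=0)\Big].$$

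**Theorem 4.1.** *(a) If $\mathcal P$ consists of the self-avoiding paths in $W_h^N$ from the origin to slice $N$, then*
$$1-C\mu\sqrt{\mathcal R_N}\ \le\ \operatorname{Risk}(\mathcal P,\mu)\ \le\ 2\Phi\big(-\tfrac12\mu\sqrt{\mathcal R_N}\big),$$
*where $\Phi$ is the standard normal distribution function.*

*(b) If $\mathcal P$ consists of the self-avoiding left–right crossings of $\{0,\dots,N\}^2$, $N\ge2$, and $\mu\le c/\sqrt{\log N}$, then $\operatorname{Risk}(\mathcal P,\mu)\ge1-C\mu$.*

**Detection result discussion.** Part (a) identifies the threshold as $\mathcal R_N^{-1/2}$. Part (b) matches the order of the upper bound of [8]. Our paths are not directed, and we make no claim about the threshold for the smaller class of directed paths.

We turn to synchronization. Let $G$ be a closed subgroup of the unitary group $U(d)$, and attach an element $\theta_v\in G$ to each $v\in W_h^N$. These elements are known on slice $N$ and unknown elsewhere. For each edge, with a fixed orientation $(u,v)$, we observe $Y_{uv}=\theta_u^{-1}Z_{uv}\theta_v$. The $Z_{uv}\in G$ are independent and satisfy $\mathbb EZ_{uv}=\kappa I_d$ with $\kappa\in(0,1]$.

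**Theorem 4.2.** *If $(1-\kappa)\mathcal R_N\le c$, then there is an estimator $T$ such that*
$$d^{-1}\,\mathbb E\|T-\theta_0^{-1}\|_F^2\le C(1-\kappa)\mathcal R_N .$$

In the plane this allows distances up to $\exp(c/(1-\kappa))$.

The XY model on $W_h^N$ at inverse temperature $J>0$ is the law of angles $(\phi_v)$ with density proportional to $\exp(J\sum_{u\sim v}\cos(\phi_u-\phi_v))$, where $\phi=0$ on slice $N$. Let $\mathsf m_N(J)$ be the mean of $\cos\phi_0$.

**Corollary 4.1.** *We have $\mathsf m_N(J)^2\ge1-C\mathcal R_N/J$. Moreover, $\inf_N\mathsf m_N(J)>0$ for some finite $J$ if and only if $W_h$ is transient.*

The passage from intersection bounds to these statements follows [3], [1] and [10] respectively. The new input is Theorems 3.1 and 3.2.

## Appendix A: Proof of the intersection result

Let $X'$ and $V'$ be the curves underlying $P'$. We condition on them throughout. Put
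$$S_{k'}:=\{X'(t'):t'\in\mathbb Z\cap[2^{k'},2^{k'+1})\}.$$
Let $\mathcal I_{k,k'}$ count the integers $t\in[2^k,2^{k+1})$ for which the event $E_t:=\{\operatorname{dist}(X(t),S_{k'})\le18\}$ occurs.

By (2.2), $|X(t)-X'(t')|\le18$ forces $t/29\le t'\le29t$. So only $|k-k'|\le5$ matters, and then $H_{k'}\le32H_k$. Consequently $E_t$ can occur only if $t$ belongs to
$$\mathcal T_{k,k'}:=\big\{t\in\mathbb Z\cap[2^k,2^{k+1}):\ \operatorname{dist}\big(V(t),V'([2^{k'},2^{k'+1}])\big)\le22H_k\big\}.$$

**Lemma A.1.** *Conditionally on all variables except those defining $F_k$, for $0\le\lambda\le c$,*
$$\mathbb E\,e^{\lambda\mathcal I_{k,k'}}\le\exp\big(C\lambda|\mathcal T_{k,k'}|/H_k^2\big).$$

*Proof.* Write $H=H_k$ and $\mathcal T=\mathcal T_{k,k'}$. By (2.2) a ball of radius $a\ge1$ contains at most $Ca$ points of $S_{k'}$. Suppose $|u|\le H$ and $\psi_u(t)\ge1/2$. Given all variables except $\zeta_{k,u}$, the point $X(t)$ is uniform on a ball of radius comparable to $a_{k,u}$. So $E_t$ has conditional probability at most $Ca_{k,u}^{-2}$.

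Take integer times $t_1<\dots<t_q$ in $[2^k,2^{k+1})$ and put $t_0=-\infty$. For each $i$ choose a hat $u_i$ with $\psi_{u_i}(t_i)\ge1/2$, whose size is the largest power of two not exceeding $\min\{H,\max(1,(t_i-t_{i-1})/2)\}$. This hat vanishes at $t_1,\dots,t_{i-1}$. Integrating in the order $i=q,\dots,1$ gives
$$\mathbb P\Big(\bigcap_iE_{t_i}\Big)\le\prod_iC\Big(H^{-2}\mathbf 1_{\mathcal T}(t_i)+(t_i-t_{i-1})^{-3/2}\Big).$$

Multiply by $\nu^q$, where $\nu=e^\lambda-1$, and sum over $q\ge0$ and the times. The left side becomes $\mathbb Ee^{\lambda\mathcal I_{k,k'}}$. On the right, expand the product. The times that take the first term form a subset of $\mathcal T$ containing $t_1$. Each is followed by a run of times that take the second term, and such a run has total weight at most $\sum_{j\ge0}(C\nu)^j\le2$. Hence the sum is at most $(1+C\nu H^{-2})^{|\mathcal T|}$. ∎

*Proof of Theorem 3.1.* An infinite self-avoiding path visits every slice. By the Cauchy–Schwarz inequality, the sum of $\mathbb P(v\in P)^2$ over slice $x$ is at least $1/s_x$. The origin contributes $1$. This proves the converse statement.

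For the upper bound, let $k_N$ be the largest $k$ with $2^k\le15N$. By (2.2),
$$\mathcal I_N\le C\sum_{|\sigma|\le5}\ \sum_{k\le k_N}\mathcal I_{k,k+\sigma}, \tag{A.1}$$
where terms with $k+\sigma<0$ are omitted.

Put $\Sigma:=\sum_{k\le k_N}1/H_k\ge1$. The index $0$ and the indices at which $H_k$ doubles contribute at most $2$. At every other index $1/H_k<2/(1+h(2^{k-1}))$. Since $h$ and $H_k$ are monotone, we obtain
$$\Sigma\le C\mathcal R_N,\qquad \frac{\beta_k^{-2}}{H_k}\le C\,\frac{k+1}{H_k}\le C\Sigma\quad(k\le k_N). \tag{A.2}$$

Split (A.1) into 22 classes according to $\sigma$ and the parity of $k$. By Hölder's inequality it suffices to prove, for each class, that
$$\mathbb E\exp\Big(\lambda\sum_k\mathcal I_{k,k+\sigma}\Big)\le e^{C\lambda\Sigma}\qquad(0\le\lambda\le c/\Sigma). \tag{A.3}$$
Given $V$ and the fields $F_l$ of the opposite parity, the summands are independent. So Lemma A.1 bounds the left side by $\mathbb E\prod_k\exp(C\lambda|\mathcal T_{k,k+\sigma}|/H_k^2)$.

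Fix $k$ and put $k'=k+\sigma$. On stage $k'$ the curve $V'/(\rho_kH_k)$ can be parametrized as $g(s)=b'+a\gamma'_{k'}(s/|a|)$ with $a,b'\in\mathbb C$. This curve is $\beta_{k'}$-flat, and its parameter interval has length at most $Cn_k$. For small $\delta$ we have $\beta_{k'}^3\le\beta_k^2$. By Lemma C.2 the values of $g$ at integer times form a $\beta_k$-thin set $\Gamma_k$.

Let $M_k$ be the count in Theorem 3.2 for the curve $\gamma_k$, the set $\Gamma_k$, the shift $b_k:=V(2^k)/(\rho_kH_k)$ and a sufficiently large absolute $A$. If $t\in\mathcal T_{k,k'}$, then $\lfloor(t-2^k)/H_k\rfloor$ is counted by $M_k$. Therefore $|\mathcal T_{k,k'}|\le H_kM_k$.

For $k\ge1$ condition on $(\gamma_l,\rho_l)_{l\le k-2}$, $\gamma_{k-1}$ and $\rho_k$. This fixes $\Gamma_k$ and all earlier counts of the class. The shift $b_k$ is then a function of $\rho_{k-1}$. It is uniform on a disc of radius at least $n_k/50$ and independent of $\gamma_k$. By (A.2), Theorem 3.2 applies and gives
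$$\mathbb E\big[\exp(C\lambda M_k/H_k)\,\big|\,\cdot\,\big]\le\exp(C'\lambda/H_k).$$
The same bound holds for $k=0$, because $M_0\le2$. Successive conditioning yields (A.3). ∎

## Appendix B: Exponential moment for the planar curve

In this appendix $\mathbb P$ is the *unconditioned* law of $\gamma$. The constants $c,C$ may depend on $A$, while those in $O(\cdot)$ are absolute.

Fix integers $0\le t_0<\dots<t_q\le n$. The *gaps* are $I_i:=[t_{i-1},t_i]$, with lengths $r_i$. Rank them by length, breaking ties by index. The *guards* of a gap are the nearest gaps of higher rank on its left and on its right, where these exist. Let $R_i$ be the least length of a guard of $I_i$, and put $R_i:=n$ if there is no guard. Define
$$m_i:=\#\{j\in\mathbb Z:\ r_i/\beta\le2^j\le\beta R_i\}.$$
We distinguish three types of gaps, each with a width $\tau_i$ and a weight $\omega(r_i,R_i)$.

| type | condition | $\tau_i$ | $\omega(r_i,R_i)$ |
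|---|---|---|---|
| short | $r_i\le\beta^{-2}$ | $1$ | $1$ |
| crowded | $r_i>\beta^{-2}$, $m_i=0$ | $\beta^{3/2}r_i$ | $\beta^{-3/2}r_i^{-1}$ |
| isolated | $r_i>\beta^{-2}$, $m_i\ge1$ | $\beta^2r_i$ | $(\beta r_i\sqrt{m_i})^{-1}$ |

**Lemma B.1.** *If $\Gamma$ is $\beta$-thin and $p_0\in\Gamma$, then*
$$\sum_{p_1,\dots,p_q\in\Gamma}\mathbb P\Big(\mathcal E,\ \big|\gamma[I_i]-(p_i-p_{i-1})\big|\le2A\ \text{ for all }i\Big)\le\prod_{i=1}^qC\,\omega(r_i,R_i). \tag{B.1}$$

*Proof.* **Step 1: choice of variables.** For each isolated gap $I_i$ and each $j$ counted by $m_i$, choose a hat $u_{ij}$ of size $2^j$ with $\psi_{u_{ij}}(t_i)\ge1/2$. Call these hats *free*. The support of $u_{ij}$ contains $t_i$ and is shorter than each guard of $I_i$. This gives the following dichotomy.

(∗) A gap that meets the support of $u_{ij}$ is of one of two kinds. Either its rank is at most that of $I_i$ and its length is at most $\beta|u_{ij}|$, or it is a guard of $I_i$ and its length is at least $|u_{ij}|/\beta$.

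In particular the free hats are distinct. If two gaps shared one, the gap of higher rank would satisfy both length bounds.

For each gap that is not short, choose a *private* hat $v_i$ supported in $I_i$ with $|v_i|\ge r_i/8$. Private hats vanish at every $t_l$, so they are not free.

Now freeze all variables except the private $w_{v_i}$ and the imaginary parts of the free $w_u$. The rectangle $Q$ is a union of $1/\beta$ squares of side $2\beta^2$. For isolated gaps, also freeze the square that contains $w_{v_i}$. The remaining variables are independent. Each $w_{v_i}$ is uniform on a rectangle $Q_i$, of area $4\beta^3$ for a crowded gap and $4\beta^4$ for an isolated one.

It suffices to prove (B.1) conditionally. If no values of the remaining variables produce $\mathcal E$, there is nothing to prove. Otherwise fix such values and mark the corresponding objects with a star. Put $\ell_i:=|\gamma^*[I_i]|\in[r_i/2,2r_i]$.

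**Step 2: free hats act almost as rotations.** Define
$$\vartheta_i:=\sum_{u\text{ free},\ |u|>r_i}\operatorname{Im}(w_u-w_u^*)\,\psi_u(t_i),\qquad \xi_i:=w_{v_i}-w_{v_i}^*.$$
On $I_i$ we have
$$\Theta=\Theta^*+\mathrm i\vartheta_i+\xi_i\psi_{v_i}+\mathrm if_i$$
with a real function $f_i$. Terms involving $\xi_i$ are absent for short gaps.

By (∗), a free hat that meets $I_i$ has size at least $r_i/\beta$ or at most $\beta r_i$. The large hats of size $2^j$ contribute $O(\beta r_i2^{-j})$ to $|f_i|$, hence $O(\beta^2)$ in total. The support of a small one contains some $t_l$ and meets $I_i$, so it contains an endpoint of $I_i$. There are at most four such hats of each size $2^j$, and each contributes $O(\beta2^j)$ to $\int_{I_i}|f_i|$. Therefore
$$\int_{I_i}|f_i|=O(\beta^2r_i).$$

Put $B_i:=\int\psi_{v_i}e^{\Theta^*}$. Since the speed is bounded and $\xi_i=O(\beta)$, for all values of the remaining variables
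$$\gamma[I_i]=e^{\mathrm i\vartheta_i}\big(\gamma^*[I_i]+\xi_iB_i+O(\beta^2r_i)\big), \tag{B.2}$$
$$\frac{\partial\gamma[I_i]}{\partial w_{v_i}}=\int\psi_{v_i}e^{\Theta}=e^{\mathrm i\vartheta_i}\big(B_i+O(\beta r_i)\big). \tag{B.3}$$
Moreover $B_i=\int_0^1\gamma^*[\{\psi_{v_i}\ge s\}]\,ds$, and the interval $\{\psi_{v_i}\ge s\}$ has length at least $\beta^3r_i$ for $0<s\le1-4\beta^3$. Flatness of $\gamma^*$ gives
$$B_i=\gamma^*[I_i]\,\big(\alpha_i+O(\sqrt\beta)\big), \tag{B.4}$$
where $\alpha_i$ is real and lies between two positive absolute constants.

**Step 3: counting the targets.** For short and isolated gaps the term $\xi_iB_i$ is $O(\beta^2r_i)$, so $|\gamma[I_i]|=\ell_i+O(\beta^2r_i)$. For crowded gaps $\operatorname{Re}\xi_i=O(\beta^2)$ implies $|1+\alpha_i\xi_i|=1+O(\beta^2)$. Then (B.2) and (B.4) give $|\gamma[I_i]|=\ell_i+O(\beta^{3/2}r_i)$.

Thus the event in (B.1) forces $\big||p_i-p_{i-1}|-\ell_i\big|\le C\tau_i$ for every $i$. In all cases $\tau_i\ge\max(1,\beta^2r_i)$. Choosing $p_1,p_2,\dots$ in turn and using thinness, we see that at most $\prod_iC\tau_i$ sequences contribute. Fix one of them.

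**Step 4: integrating the private variables.** Given the free variables, $\gamma[I_i]$ depends only on $w_{v_i}$, and it does so holomorphically. By (B.3) and (B.4), on the convex set $Q_i$ its derivative is within $|B_i|/2$ of the constant $e^{\mathrm i\vartheta_i}B_i$. So the map is injective and has Jacobian at least $cr_i^2$. Hence the $i$-th condition in (B.1) has conditional probability at most
$$\frac{C}{r_i^2\,\operatorname{area}(Q_i)}.$$
These conditions are conditionally independent over the gaps that are not short.

**Step 5: integrating the free variables.** For an isolated gap, the $i$-th condition and (B.2) imply
$$\big|e^{\mathrm i\vartheta_i}\gamma^*[I_i]-(p_i-p_{i-1})\big|\le C\beta^2r_i .$$
This confines $\vartheta_i$, modulo $2\pi$, to a fixed set of measure at most $C\beta^2$.

By (∗), the hats $u_{ij}$ do not enter $\vartheta_{i'}$ when $I_{i'}$ has higher rank than $I_i$. We may therefore integrate the free variables gap by gap, in increasing order of rank. Given the other free variables, $\vartheta_i$ is a constant plus a sum of $m_i$ independent uniform variables on intervals of length at least $\beta$. Since $\beta\sqrt{m_i}\le1$, Lemma E.2 bounds its density modulo $2\pi$ by $C/(\beta\sqrt{m_i})$. Each isolated gap thus contributes a further factor $C\beta/\sqrt{m_i}$.

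Collecting Steps 3–5, the short, crowded and isolated gaps contribute respectively
$$C,\qquad C\beta^{3/2}r_i\cdot\frac1{\beta^3r_i^2},\qquad C\beta^2r_i\cdot\frac1{\beta^4r_i^2}\cdot\frac\beta{\sqrt{m_i}} .$$
These are the factors in (B.1). ∎

**Lemma B.2.** *The sum of $\prod_i\omega(r_i,R_i)$ over all $(r_1,\dots,r_q)\in\{1,\dots,n\}^q$ is at most $(C\beta^{-2})^q$.*

*Proof.* Fix $R\le n$, and for $r\le R$ define $m$ from $(r,R)$ as above. If $m=0$, then $r\ge\beta^2R/2$. If $m\ge1$, then $r$ is within a factor $2$ of $\beta^2R2^{-m}$, and $m\le L+1$. By (2.1),
$$\sum_{r\le R}\omega(r,R)\le\beta^{-2}+C\beta^{-3/2}\log\frac1\beta+\frac C\beta\sum_{m=1}^{L+1}\frac1{\sqrt m}\le C\beta^{-2}. \tag{B.5}$$

Form the Cartesian tree of the gaps: its root is the gap of highest rank, and its two subtrees are built recursively from the gaps on either side. The parent of any other gap is its guard of lowest rank, so $R_i$ is the length of the parent. There are at most $4^q$ such trees. For each of them, sum over the lengths from the leaves to the root using (B.5). ∎

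*Proof of Theorem 3.2.* Suppose $t_0<\dots<t_q$ are all counted by $M$, and let $p_i\in\Gamma$ be within distance $A$ of $b+\gamma(t_i)$. Then the inequalities in (B.1) hold. Given $\gamma$, the condition $|b+\gamma(t_0)-p_0|\le A$ has probability at most $C/n^2$, and there are at most $Cn^2$ pairs $(t_0,p_0)$. Lemmas B.1, B.2 and C.1 give
$$\mathbb E\Big[\tbinom M{q+1}\,\Big|\,\mathcal E\Big]\le C(C\beta^{-2})^q,\qquad q\ge0.$$
It remains to use $e^{\lambda M}=1+\sum_{q\ge0}(e^\lambda-1)^{q+1}\binom M{q+1}$. ∎

## Appendix C: Flatness

**Lemma C.1.** *If $\delta$ is small enough, then $\mathbb P(\mathcal E)\ge1/2$ under (2.1).*

*Proof.* Write $\Theta=\Theta_{\le j}+\Theta_{>j}$, separating the hats of size at most $2^j$ from the rest. Choose an integer $K$ with $\beta^{-3}\le2^K<2\beta^{-3}$. For $j\ge0$ and a dyadic interval $\Delta\subseteq[0,n]$ of length $2^{j+K}$, put
$$U_\Delta:=|\Delta|^{-1}\int_\Delta e^{\Theta_{\le j}}.$$
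The imaginary part of $\Theta_{\le j}(t)$ is symmetric, is independent of the real part, and has variance at most $\delta^2$. So $\mathbb EU_\Delta$ is real and equals $1+O(\delta^2)$.

Changing a variable of size $2^l$ changes $U_\Delta$ by $O(\beta2^l/|\Delta|)$, and $O(|\Delta|2^{-l})$ variables of that size matter. The squared changes sum to $O(\beta^22^{-K})$. By Lemma E.1,
$$\mathbb P(|U_\Delta-\mathbb EU_\Delta|>\beta)\le4\exp(-c\beta^{-3}).$$
There are at most $2^{L+1}\le2^{1/\beta^2}$ intervals $\Delta$. So with probability at least $1/2$ all these deviations are at most $\beta$. We show that $\mathcal E$ then holds.

Let $I\subseteq[0,n]$ have length $r$, and fix $t_*\in I$. Choose $j\in\mathbb Z$ with $\beta^4r/2<2^{j+K}\le\beta^4r$. The oscillation of $\Theta_{>j}$ on $I$ is at most
$$\sum_{l>j}C\beta\min(1,r2^{-l})=O(\varepsilon),\qquad\varepsilon:=\beta\log(1/\beta).$$
Let $I'\subseteq I$ with $|I'|\ge\beta^3r$. If $j\ge0$, then $I'$ is a union of dyadic intervals of length $2^{j+K}$, up to a set of measure $2\beta|I'|$. If $j<0$, then $\Theta_{\le j}=0$. In both cases
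$$\gamma[I']=e^{\Theta_{>j}(t_*)}\,|I'|\,\big(\eta_{I'}+O(\varepsilon)\big),$$
with a real $\eta_{I'}=1+O(\delta^2)$. For small $\delta$ this gives $\beta$-flatness.

For $I=[0,n]$ the function $\Theta_{>j}$ involves only $O(\log(1/\beta))$ sizes, so it is $O(\varepsilon)$. Hence $|\gamma(t)-t|\le n/20$ for $t\ge\beta^3n$. For smaller $t$ this follows from the bound on the speed. ∎

**Lemma C.2.** *Let $g$ be $\beta'$-flat on a bounded interval, where $\beta'\le\delta$ and $\beta'^3\le\beta^2$. Then the values of $g$ at integer times form a $\beta$-thin set.*

*Proof.* Fix an integer $s$ and put $D(t):=|g(t)-g(s)|$. We count the integers $t$ with $|D(t)-\ell|\le\tau$. If $\tau\ge\ell/2$, they satisfy $|t-s|\le6\tau$, which suffices.

Otherwise let $s<t<t'$ with both $t$ and $t'$ counted. Then $t-s\ge\ell/4$ and $t'-s\le3\ell$. Suppose $t'-t\ge3\tau$. Then $[s,t]$ and $[t,t']$ both have length at least $\beta'^3(t'-s)$, so their chords form an angle of at most $2\sqrt{\beta'}\le\pi/3$. Consequently
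$$2\tau\ge D(t')-D(t)\ge(t'-t)/4 .$$
Thus $t'-t\le8\tau$ in any case. The same holds to the left of $s$, so the count is at most $2(8\tau+1)\le18\tau$. ∎

## Appendix D: Proofs of the detection and synchronization results

*Proof of Theorem 4.1.* Let $\pi,\pi'$ be independent draws from a prior on $\mathcal P$. The likelihood ratio of the mixture has second moment $\mathbb Ee^{\mu^2|\pi\cap\pi'|}$ under $\mathbb P_0$. Hence
$$\operatorname{Risk}(\mathcal P,\mu)\ge1-\tfrac12\big(\mathbb Ee^{\mu^2|\pi\cap\pi'|}-1\big)^{1/2}. \tag{D.1}$$

(a) Let $\pi$ be $P$ stopped on reaching slice $N$. If $\mu^2\mathcal R_N\le c$, the lower bound follows from (D.1) and Theorem 3.1. Otherwise it is trivial for large $C$.

For the upper bound use, as in [3], the linear statistic
$$Y_0+\sum_{x=1}^Ns_x^{-1}\sum_{v\in\text{slice }x}Y_v.$$
Its variance is $\mathcal R_N$. Its mean is zero under $\mathbb P_0$ and at least $\mu\mathcal R_N$ under every alternative. Reject when it exceeds $\mu\mathcal R_N/2$.

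(b) Take $n=2^L\in[3N,6N)$ and the largest $\beta$ allowed by (2.1), so that $\beta^{-2}\le C\log N$. Let $\gamma$ be an $(n,\beta)$-curve, and let $b$ be independent and uniform on $[-0.6N,-0.4N]\times[0.4N,0.6N]$. The curve $b+\gamma$ stays at heights in $[0,N]$ and crosses the box horizontally. Round it at integer times as in Section 2.2 and extract a self-avoiding crossing $\pi$.

Given the second copy, the set $\Gamma=\{b'+\gamma'(t):t=0,\dots,n\}$ is $\beta$-thin by Lemma C.2. For a suitable absolute $A$ we have $|\pi\cap\pi'|\le CM$. Theorem 3.2 and (D.1) finish the proof. ∎

*Proof of Theorem 4.2.* Let $\pi$ be as in part (a) above, with endpoint $e$ and $|\pi|$ edges. Let $Y_\pi$ and $Z_\pi$ be the ordered products along $\pi$, taking inverses on edges traversed backwards. Averaging over $\pi$ only, put
$$T:=\mathbb E_\pi\big[\kappa^{-|\pi|}Y_\pi\theta_e^{-1}\big]=\theta_0^{-1}\,\mathbb E_\pi\big[\kappa^{-|\pi|}Z_\pi\big].$$
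Then $\mathbb ET=\theta_0^{-1}$.

In $\operatorname{tr}(Z_\pi Z_{\pi'}^*)$, each edge used by only one of the two paths integrates to a factor $\kappa$. What remains is the trace of a unitary matrix. The paths share at most $\mathcal I_N$ edges, so
$$d^{-1}\,\mathbb E\|T-\theta_0^{-1}\|_F^2\le\mathbb E\kappa^{-2\mathcal I_N}-1 .$$
Apply Theorem 3.1 with $\lambda=2\log(1/\kappa)$. ∎

*Proof of Corollary 4.1.* Take $G=U(1)$ and noise angles with density proportional to $e^{J\cos(\cdot)}$, so that $1-\kappa\le C/J$. Put $\theta_v=1$ on slice $N$, and let the other $\theta_v$ be independent and uniform. The posterior law is an XY model with phase shifts on the edges.

By Lemma E.3 the posterior mean of $\theta_0^{-1}$ has modulus at most $\mathsf m_N(J)$. So its mean squared error is at least $1-\mathsf m_N(J)^2$. Since it minimizes the mean squared error, Theorem 4.2 gives the first claim when $\mathcal R_N/J$ is small. Otherwise the claim is trivial. This settles the transient case.

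For the recurrent case we use the complex shift of McBryan and Spencer [15]. Let $\eta:=\min(1,1/(2J))$, and shift $\phi_v$ on slice $x$ by $\mathrm i\eta\sum_{x\le x'<N}s_{x'}^{-1}$. Exactly $s_x$ edges join slices $x$ and $x+1$, and $\cosh t-1\le t^2$ for $|t|\le1$. Therefore
$$\mathsf m_N(J)\le\exp\Big(-(\eta-J\eta^2)\sum_{x<N}s_x^{-1}\Big),$$
which tends to zero when $\mathcal R_\infty=\infty$. ∎

## Appendix E: Known results

**Lemma E.1** (McDiarmid [16]). *Let $f$ be a real function of independent variables that changes by at most $d_l$ when the $l$-th variable is changed. Then $\mathbb P(|f-\mathbb Ef|>t)\le2\exp(-2t^2/\sum_ld_l^2)$.*

**Lemma E.2.** *A sum of independent uniform variables with total variance $\sigma^2$ has, modulo $2\pi$, a density at most $2/\sigma+1/(2\pi)$.*

Indeed, the density $f$ of the sum is log-concave, so $\sup f\le1/\sigma$ by [13, Lemma 5.5]. Unimodality gives $\sum_lf(t+2\pi l)\le2\sup f+1/(2\pi)$.

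**Lemma E.3** (Messager, Miracle-Solé and Pfister [17]). *Consider a ferromagnetic XY model on a finite graph with some angles fixed to zero. Let $\langle\cdot\rangle_\alpha$ denote expectation after each term $\cos(\phi_u-\phi_v)$ is replaced by $\cos(\phi_u-\phi_v-\alpha_{uv})$. Then $\langle\cos(\phi_0-a)\rangle_\alpha\le\langle\cos\phi_0\rangle_0$ for all real $a$ and $\alpha_{uv}$.*
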